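# A short proof of Saveliev's Lefschetz coincidence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saveliev proved that the coincidence index equals the Lefschetz number for maps from an arbitrary topological space to a compact oriented manifold with boundary. We prove this by a two-step cap product computation and one explicit homotopy in coordinate charts. The proof uses no Thom class, dual bases, neighbourhood retractions or collars. Poincaré duality is needed only to state the theorem. The same computation also gives Saveliev's second Lefschetz-type theorem.

## 1. The theorem and its known proofs

Homology and cohomology are singular, with coefficients in $\mathbb Q$. For a space $V$ with diagonal $\Delta\subset V\times V$, put
$$V^\times=(V\times V,\ (V\times V)\setminus\Delta).$$
Classes of different degrees pair to zero. The cap product is normalized by
$$\langle w,\ a\frown u\rangle=\langle u\smile w,\ a\rangle .$$
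The Lefschetz number of a degree-zero endomorphism $h$ of finite rank is $L(h)=\sum_k(-1)^k\operatorname{tr}h_k$.

Let $M$ be a closed connected oriented topological $n$-manifold, $n\ge0$. Let $S\subset M$ be a compact connected $n$-dimensional submanifold with possibly empty boundary, and let $O_S\in H_n(S,\partial S)$ be its fundamental class for the induced orientation. Let $X$ be any space, $A\subset X$ any subset (written $X\setminus N$ in [S1]), and $\mu\in H_n(X,A)$ any class. Consider continuous maps
$$f:(X,A)\to(S,\partial S),\qquad g:X\to S,\qquad f(x)\ne g(x)\ \text{ for } x\in A .$$

**The index.** The space $H_n(M^\times)$ is one-dimensional. Its standard generator $\theta$ is the image of the local orientation class in $H_n(M,M\setminus\{y\})$ under $x\mapsto(x,y)$, for any $y\in M$ [V, Lemma 5.12]. The coincidence index $I_{fg}\in\mathbb Q$ is defined by
$$(f,g)_*\mu=I_{fg}\,\theta .$$

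**The transfer.** The space $H_*(S)$ is finite-dimensional, and $u\mapsto O_S\frown u$ is the Poincaré–Lefschetz isomorphism $H^{n-k}(S,\partial S)\to H_k(S)$. The transfer $f_!:H_*(S)\to H_*(X)$ is defined by
$$f_!(O_S\frown u)=\mu\frown f^*u. \tag{1}$$
Since $O_S$ and $\mu$ have the same degree, $f_!$ does not depend on the sign convention for cap products.

**Theorem 1** (Saveliev [S1, Theorem 2.3]). *We have $I_{fg}=L(g_*f_!)$. Moreover, if $L(g_*f_!)\neq0$, then $f(x)=g(x)$ for some $x\in X$.*

### Earlier work

Lefschetz [L] treated maps between closed manifolds, and Nakaoka [N] maps between manifolds with boundary. Halpern [H] proved a coincidence existence theorem for arbitrary spaces. I know of two routes to the identity in Theorem 1.

The first is Saveliev's original proof, which builds on Dold [D, VII.6], Górniewicz [G] and Vick [V]. It has four stages:

1. A representation formula for the index, obtained from dual bases for both $S$ and $X$ [S1, §3].
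2. A generalized Dold lemma on a triple product, using the theorem that manifolds are absolute neighbourhood retracts (ANRs) [S1, §7].
3. An evaluation formula for the Lefschetz number [S1, §8].
4. The attachment of collars to $S$ and $X$ [S1, §4].

The extension to higher degrees in [S2] follows this route, and the recent paper [SS] relies on that extension.

The second route is the textbook argument for closed manifolds ([V, Chapters 5–6], [B, VI.14]; compare [MS, §11]), and it is the shortest I know. Saveliev observes in [S3, Theorem 1] that it carries over to general domains. One introduces the Thom class of the diagonal and relates it to Poincaré duality, using a neighbourhood retraction, a tubular neighbourhood, or duality in $M\times M$. One then expands in Poincaré-dual bases and recognizes a trace. A boundary also requires a collar or a double.

For closed smooth manifolds there is also Ponto's proof [P], which uses traces in the stable homotopy category.

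### What is new

Both routes first establish a formula for the diagonal of the target and then connect it to $f$ and $g$. We instead compute the class $(f,g)_*\mu$ directly from relation (1).

* The computation never uses that capping with $O_S$ is invertible, or that $O_S$ is a fundamental class. It therefore proves a formula for an arbitrary homology class in a space that need not be a manifold (Theorem 2). To my knowledge this formula is new. It yields both Lefschetz-type theorems of [S1].
* The two homotopies needed for Theorem 1 come from one straight-line formula in charts (Lemma 3). This replaces both the ANR theorem and the collar theorem.

We keep one classical idea: the two projections are homotopic near the diagonal, so they can be interchanged there. It appears in [D, VII.6.14], [MS, Lemma 11.8] and [S1, Lemma 7.1]. We prove the form we need.

### Tools

We use homotopy invariance, excision, graded commutativity of the cup product, naturality of the cap product, and the Künneth theorem [Sp, Theorem 5.3.10]. The last says that, for any pair $(V,B)$ and any space $K$, the cross product
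$$H_*(V,B)\otimes H_*(K)\longrightarrow H_*(V\times K,\,B\times K)$$
is an isomorphism.

Write $u\times w=\mathrm{pr}_1^*u\smile\mathrm{pr}_2^*w$, so that $\langle u\times w,a\times b\rangle=\langle u,a\rangle\langle w,b\rangle$. By Künneth, a homology class of the product is determined by its pairings with the classes $u\times w$. Pairing with these classes also verifies the standard rules
$$
\begin{aligned}
(a\times b)\frown(v\times1)&=(a\frown v)\times b,\\
(a\times b)\frown(1\times v')&=(-1)^{|a||v'|}\,a\times(b\frown v'),
\end{aligned}\tag{2}
$$
for $v\in H^*(V)$ and $v'\in H^*(K)$.

## 2. The trace formula

Let $V$ be a Hausdorff space with the following property.

> **(H)** The projections $p,q:V\times V\to V$ onto the first and second factors are homotopic on some open neighbourhood $W$ of the diagonal.

Let $i:K\hookrightarrow V$ be a path-connected subspace, and let $y\in K$. The pair $(V,V\setminus K)\times K$ is contained in $V^\times$. We use the same symbol for a homology class of this pair and for its image in $H_*(V^\times)$.

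**Theorem 2.** *Let $f:(X,A)\to(V,V\setminus K)$ and $g:X\to K$ be continuous. Let $\mu\in H_n(X,A)$ and $O\in H_n(V,V\setminus K)$ be any classes. Suppose that $\varphi:H_*(V)\to H_*(K)$ is a linear map of degree zero and finite rank with*
$$\varphi(O\frown u)=g_*(\mu\frown f^*u)\qquad\text{for all }u\in H^*(V,V\setminus K). \tag{3}$$
*Then*
$$(f,g)_*\mu=L(i_*\varphi)\cdot\bigl(O\times[y]\bigr)\qquad\text{in }H_n(V^\times).$$

*Proof.* Since $H^k(V)$ is the dual space of $H_k(V)$, we can write $\varphi$ as a finite sum of rank-one maps:
$$\varphi=\sum_j\langle v_j,\,\cdot\,\rangle\, b_j,\qquad v_j\in H^{k_j}(V),\quad b_j\in H_{k_j}(K).$$
Then
$$L(i_*\varphi)=\sum_j(-1)^{k_j}\langle v_j,i_*b_j\rangle. \tag{4}$$

**Step 1.** In the homology of $(V,V\setminus K)\times K$ we have
$$(f,g)_*\mu=\sum_j(-1)^{k_j(n-k_j)}\,(O\frown v_j)\times b_j. \tag{5}$$
Indeed, for $u\in H^*(V,V\setminus K)$ and $w\in H^*(K)$,
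$$
\begin{aligned}
\langle u\times w,\ (f,g)_*\mu\rangle
&=\langle f^*u\smile g^*w,\ \mu\rangle\\
&=\langle w,\ g_*(\mu\frown f^*u)\rangle\\
&=\langle w,\ \varphi(O\frown u)\rangle &&\text{by (3)}\\
&=\sum_j\langle u\smile v_j,\ O\rangle\,\langle w,b_j\rangle\\
&=\sum_j(-1)^{k_j(n-k_j)}\langle u,\ O\frown v_j\rangle\,\langle w,b_j\rangle .
\end{aligned}
$$
The last line uses graded commutativity; the $j$th term vanishes unless $u$ has degree $n-k_j$. So both sides of (5) have the same pairing with every $u\times w$, and they are equal.

**Step 2.** For $v\in H^k(V)$ and $b\in H_k(K)$ we have
$$(O\frown v)\times b=(-1)^{kn}\,\langle v,i_*b\rangle\ O\times[y]\qquad\text{in }H_n(V^\times). \tag{6}$$
The diagonal is closed, so by excision every $\zeta\in H_*(V^\times)$ comes from $H_*(W,W\setminus\Delta)$. By (H), the classes $p^*v$ and $q^*v$ agree on $W$. Naturality of the cap product gives $\zeta\frown p^*v=\zeta\frown q^*v$. Taking $\zeta=O\times b$ and using (2), we get
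$$(O\frown v)\times b=\zeta\frown p^*v=\zeta\frown q^*v=(-1)^{kn}\,O\times(b\frown i^*v).$$
Since $K$ is path-connected, $b\frown i^*v=\langle v,i_*b\rangle[y]$ in $H_0(K)$. This proves (6).

Substitute (6) into (5). Since $k(n-k)+kn\equiv k\pmod 2$, the resulting coefficient of $O\times[y]$ is (4). ∎

## 3. Proof of Theorem 1

**Lemma 3.** *Let $S$ be a compact topological manifold with possibly empty boundary.*

*(a) The space $S$ has property* (H).

*(b) There is a homotopy $e_t:S\to S$, $0\le t\le1$, with $e_0=\mathrm{id}$ and $e_t(S)\subset S\setminus\partial S$ for all $t>0$.*

*Proof.* By compactness, choose nonempty open sets $G_1,\dots,G_r$ covering $S$, open charts $E_l\supset G_l$, and continuous functions $\rho_l:S\to[0,1]$ that have support in $E_l$ and equal $1$ on $G_l$. Identify each $E_l$ with $\mathbb R^n$ or a closed half-space. Move $x$ towards $y$ in the $l$th chart by
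$$
h^t_{l,y}(x)=
\begin{cases}
x+t\,\rho_l(x)\rho_l(y)\,(y-x)&\text{if }x,y\in E_l,\\
x&\text{otherwise.}
\end{cases}
$$
This is continuous in $(t,x,y)$, because it equals $x$ unless $(x,y)$ lies in the closed set $(\operatorname{supp}\rho_l)^2\subset E_l^2$. Also $h^0_{l,y}=\mathrm{id}$ and $h^t_{l,y}(y)=y$. If $x,y\in G_l$, then $h^1_{l,y}(x)=y$.

(a) Put $m^t_0(x,y)=x$ and $m^t_l(x,y)=h^t_{l,y}\bigl(m^t_{l-1}(x,y)\bigr)$. The set
$$W=\bigcup_{l=1}^r\{(x,y):\ m^1_{l-1}(x,y)\in G_l\ \text{ and }\ y\in G_l\}$$
is open. It contains the diagonal because $m^1_{l-1}(y,y)=y$ and the $G_l$ cover $S$. For $(x,y)$ in the $l$th set of this union and $t=1$, the $l$th move reaches $y$ and all later moves fix $y$. Hence $m^t_r$ is a homotopy from $p$ to $q$ on $W$.

(b) Choose $c_l\in G_l\setminus\partial S$ and put
$$e_t=h^t_{r,c_r}\circ\dots\circ h^t_{1,c_1}.$$
Let $t>0$. The $l$th factor fixes $x$ if $\rho_l(x)=0$. Otherwise it sends $x$ to a convex combination with positive weight on $c_l$, which is an interior point. So the first factor with $\rho_l(x)>0$ moves $x$ into the interior, and the later factors keep it there. ∎

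*Proof of Theorem 1.* Put $V=S$, $K=S\setminus\partial S$ and $O=O_S$. The space $K$ is path-connected, since $t\mapsto e_t(y)$ joins each $y\in K$, within $K$, to the path-connected set $e_1(S)$.

For $t>0$ we have $f(A)\subset\partial S$ and $e_tg(X)\subset K$. For $t=0$ there is no coincidence in $A$ by hypothesis. Hence $(f,e_tg)$ is a homotopy of maps of pairs $(X,A)\to M^\times$. Replacing $g$ by $e_1g$ therefore changes neither $I_{fg}$ nor $g_*f_!$. So we may assume $g=ig'$ with $g':X\to K$.

By (1), the map $\varphi=g'_*f_!$ satisfies (3) for the pair $f,g'$. It has finite rank, and $i_*\varphi=g_*f_!$. Theorem 2 and Lemma 3(a) give, for $y\in K$,
$$(f,g)_*\mu=L(g_*f_!)\cdot\bigl(O_S\times[y]\bigr)\qquad\text{in }H_n(S^\times).$$
The class $O_S$ maps to the local orientation class in $H_n(M,M\setminus\{y\})$. So $O_S\times[y]$ maps to $\theta$ in $H_n(M^\times)$, and $I_{fg}=L(g_*f_!)$.

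Finally, if the original pair $f,g$ has no coincidence, then $(f,g)$ maps all of $X$ into $(M\times M)\setminus\Delta$. In that case $L(g_*f_!)=I_{fg}=0$. ∎

## 4. Further consequences

This section is not needed for Theorem 1. We first recover the second Lefschetz-type theorem of [S1], which is applied there to Vietoris maps.

**Corollary 4** ([S1, Theorem 9.2]). *Let $K\subset V\subset M$, where $V$ is an ANR and $K$ is path-connected with finite-dimensional homology. Suppose that inclusion induces an isomorphism $H_*(V,V\setminus K)\cong H_*(M,M\setminus K)$. Let $O_K\in H_n(V,V\setminus K)$ correspond to the image of the fundamental class of $M$.*

*Let $f:(X,A)\to(V,V\setminus K)$ and $g:X\to K$ be continuous, with $f_*\mu=O_K$. If a degree-zero linear map $\varphi:H_*(V)\to H_*(K)$ satisfies $\varphi f_*=g_*$, then $I_{fg}=L(\varphi i_*)$.*

*Proof.* An ANR is locally equiconnected [F], and in particular has property (H). Relation (3) holds by naturality:
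$$\varphi(O_K\frown u)=\varphi f_*(\mu\frown f^*u)=g_*(\mu\frown f^*u).$$
Now apply Theorem 2, noting that $L(i_*\varphi)=L(\varphi i_*)$ and that $O_K\times[y]$ maps to $\theta$. ∎

**Higher degrees.** In Theorem 2, let $\mu$ have degree $n+d$ and let $\varphi$ have degree $d$, so that $b_j\in H_{k_j+d}(K)$. Steps 1 and 2 are unchanged, except that we omit the final evaluation of $b\frown i^*v$. They give
$$(f,g)_*\mu=O\times\sum_j(-1)^{k_j}\,(b_j\frown i^*v_j)\qquad\text{in }H_{n+d}(V^\times).$$
This is the counterpart, in our setting and sign conventions, of the Knill-type trace formula [S2, Theorem 6.1].

**Coefficients.** Theorem 2 holds over every field, with the same proof. Theorem 1 therefore holds over every field for which $M$ is oriented, including $\mathbb Z/2$ when $M$ is nonorientable.
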